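\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\er}{\mathbb R}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\LHM}{\mathcal{LHM}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[One-sided Haar meager sets]{One-sided Haar meager sets and compactly embedded subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In nonabelian Polish groups, Haar null and Haar meager sets are defined by means of two-sided translates. For measure there is a good reason for this: by a theorem of Solecki, a Polish group can be the union of two left Haar null sets. We show that category behaves differently. In every Polish group the left Haar meager sets form a $\sigma$-ideal, and $A^{-1}A$ is a neighborhood of the identity for every Borel set $A$ outside this $\sigma$-ideal. Both results extend to arbitrary Borel actions. They follow from a structure theorem: any countably many compact subsets of a Polish group lie, as compact sets, in a Polishable subgroup in which some neighborhood of the identity is relatively compact in the ambient group. Such subgroups can replace witness functions in both the one-sided and the two-sided definition. Among the Polish groups with an invariant metric we also characterize those in which the two definitions agree.
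\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Polish group. Following Christensen \cite{Christensen} and Mycielski \cite{Mycielski}, we call a subset of $G$ \emph{Haar null} if it is contained in a Borel set $B$ such that some Borel probability measure on $G$ vanishes on all the sets $gBh$, $g,h\in G$. The topological version of this notion is due to Darji \cite{Darji} for abelian groups, and to Dole\v{z}al, Rmoutil, Vejnar and Vlas\'ak \cite{DRVV} in general. A set is \emph{Haar meager} if it is contained in a Borel set $B$ which has a \emph{witness function}, that is, a continuous mapping $f$ from a nonempty compact metric space $K$ to $G$ such that $f^{-1}(gBh)$ is meager in $K$ for all $g,h\in G$. Both families are $\sigma$-ideals (see \cite{CohenKallman} and \cite[Theorem~3]{DRVV}). In locally compact groups they consist of the sets of Haar measure zero and of the meager sets, respectively. We refer to \cite{ElekesNagy} for a survey.

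If only the left translates $gB$ are tested, we obtain \emph{left Haar null} and \emph{left Haar meager} sets; notions of this kind are also considered in \cite{BKR}. The one-sided definitions are the ones suited to the theorems of Steinhaus and Piccard, which say that $A^{-1}A$ is a neighborhood of the identity whenever a Borel set $A$ is not small. In abelian groups this statement was proved by Christensen \cite{Christensen} for Haar null sets and by Jab{\l}o\'nska \cite{Jablonska} for Haar meager sets. For two-sided Haar null sets it fails already in countable products of countable groups \cite{Solecki2005}.

For measure, however, the one-sided definition breaks down in general. Solecki \cite{Solecki2006} proved that left Haar null sets form a $\sigma$-ideal with the Steinhaus property if the group is \emph{amenable at the identity}, and that both properties can be lost in the presence of free subgroups. For instance, the permutation group $S_\infty$ and the countable power of a nonabelian free group are unions of two left Haar null sets. The theory of Haar meager sets has mostly run parallel to that of Haar null sets, so one could expect amenability to play the same role for category.

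We prove that it plays no role. \emph{In every Polish group the left Haar meager sets form a $\sigma$-ideal for which the theorem of Piccard holds} (Theorem~\ref{T:left} and Corollary~\ref{C:Piccard}). So Darji's ideal has an extension to all Polish groups which keeps both of its basic properties, although neither the one-sided nor the two-sided extension of Christensen's ideal does.

Section~2 contains the result behind this, which concerns Polish groups only. We call a Polishable subgroup $H$ of $G$ \emph{compactly embedded} if some neighborhood of the identity in $H$ is relatively compact in $G$. Theorem~\ref{T:envelope} says that any countably many compact subsets of $G$ are compact subsets of one such subgroup. It is a nonlinear version of the classical fact that a compact subset of a Banach space is compact in some compactly embedded Banach space.

In Section~3 we show that a Borel set is left Haar meager if and only if it is meager in every left coset of some compactly embedded subgroup, and we deduce the $\sigma$-ideal property. The argument works for every Borel action of a Polish group, and \cite[Theorem~3]{DRVV} is another special case of it. The characterization has a two-sided form too, which seems to be new even in Banach spaces. Darji asked whether witness functions can be replaced by compact subsets of $G$. This question was studied in \cite[Section~3]{DRVV} and \cite{BGJS} and answered negatively in \cite{ENPV}. We see that they can always be replaced by subgroups.

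Section~4 gives a strong form of the theorem of Piccard, and a Fubini type theorem along locally compact subgroups. In Section~5 we compare the one-sided and two-sided notions. For groups with an invariant metric we determine exactly when they agree, which is also exactly when the two-sided notion satisfies the theorem of Piccard. Section~6 contains two examples in $S_\infty$.

\section{Compactly embedded subgroups}

Throughout the paper $G$ is a Polish group with identity $1$. By a \emph{Polishable subgroup} of $G$ we mean a subgroup $H$ together with a Polish group topology on $H$ for which the inclusion $H\to G$ is continuous. Phrases such as `meager in $H$' or `compact in $H$' always refer to this topology.

\begin{definition}
A Polishable subgroup $H$ of $G$ is \emph{compactly embedded} if some neighborhood of $1$ in $H$ is relatively compact in $G$. We say that $H$ \emph{absorbs} a compact set $C\subseteq G$ if $C\subseteq H$ and $C$ is compact in $H$, or equivalently, if $C\subseteq H$ and the topologies of $H$ and $G$ agree on $C$.
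\end{definition}

Every locally compact subgroup is compactly embedded. Other examples are $\ell^1$ in $\er^\omega$ and $C^1[0,1]$ in $C[0,1]$.

\begin{theorem}\label{T:envelope}
For every countable family of compact subsets of a Polish group $G$ there is a compactly embedded subgroup of $G$ which absorbs all of them.
\end{theorem}

In Banach spaces, statements of this kind go back to Grothendieck and are a standard tool for factoring operators (see Example~\ref{E:Banach} and \cite{DFJP}). As we have no convexity, we build the neighborhoods of the identity recursively, in the spirit of the Birkhoff--Kakutani theorem. The control of conjugations level by level is reminiscent of the metrics on free groups from \cite{DingGao}, and intersections like the set $H_0$ below appear in Solecki's analysis of Polishable subgroups \cite{Solecki1999}.

We write $\mathcal K(G)$ for the space of nonempty compact subsets of $G$. If $\rho$ is a compatible complete metric on $G$, then the Hausdorff metric $\hat\rho$ on $\mathcal K(G)$ is complete. Unions, Cartesian products and images under a continuous mapping are continuous operations on compact sets \cite[Section~4.F]{Kechris}.

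\begin{lemma}\label{L:neighborhoods}
Let $C_n$, $n\in\omega$, be compact symmetric subsets of $G$ containing $1$. Then there are compact symmetric sets $V_n$, $n\in\omega$, containing $1$ such that
\begin{enumerate}[(i)]
\item every neighborhood of $1$ in $G$ contains all but finitely many of the sets $V_n$;
\item $cV_{n+1}V_{n+1}c^{-1}\subseteq V_n$ for every $n\in\omega$ and $c\in C_n$;
\item for every $n\in\omega$ there is a neighborhood $U_n$ of $1$ in $G$ with $C_n\cap U_n\subseteq V_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compatible complete metric $\rho$ on $G$. We choose closed symmetric neighborhoods $U_n$ of $1$ by recursion. Once $U_n$ is chosen, we put $T_n=C_n\cap U_n$ and define a continuous mapping $\Phi_n\colon\mathcal K(G)\to\mathcal K(G)$ by
\[
\Phi_n(L)=T_n\cup\{cxyc^{-1}\colon c\in C_n,\ x,y\in L\}.
\]
Note that $\Phi_n(\{1\})=T_n$. For $m\le n$ let
\[
V_m^n=\Phi_m\circ\Phi_{m+1}\circ\dots\circ\Phi_n(\{1\}).
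\]
Then $V_n^n=T_n$. For $m<n$, the sets $V_m^n$ and $V_m^{n-1}$ are the values at $T_n$ and at $\{1\}$ of the continuous mapping $\Phi_m\circ\dots\circ\Phi_{n-1}$, which does not depend on $U_n$. The set $T_n$ tends to $\{1\}$ in $\mathcal K(G)$ as $U_n$ shrinks. So we can choose $U_n$ so small that
\[
\hat\rho(V_n^n,\{1\})\le 2^{-n}\qquad\text{and}\qquad\hat\rho(V_m^n,V_m^{n-1})\le 2^{-n}\quad\text{for all }m<n.
\]

For each $m$, the sequence $(V_m^n)_{n\ge m}$ is Cauchy, and hence it converges to a compact set $V_m$. This set is symmetric and contains $1$, because all the sets $V_m^n$ have these properties. We have $\hat\rho(V_m,\{1\})\le 2^{-m+1}$, which gives (i). Passing to the limit in the equality $V_m^n=\Phi_m(V_{m+1}^n)$ we get $V_m=\Phi_m(V_{m+1})$, which gives (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:envelope}]
Choose compact symmetric sets $C_n\ni1$ such that $C_nC_n\subseteq C_{n+1}$ and each of the given compact sets lies in some $C_n$. It suffices to absorb the sets $C_n$. Their union $\Gamma$ is a subgroup of $G$. Let $V_n$ and $U_n$ be as in Lemma~\ref{L:neighborhoods}. By (ii) we have $V_{n+1}\subseteq V_{n+1}V_{n+1}\subseteq V_n$, and
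\begin{equation}\label{conj}
\text{for all }\gamma\in\Gamma\text{ and }n\in\omega\text{ there is }m\in\omega\text{ with }\gamma^{-1}V_m\gamma\subseteq V_n.
\end{equation}
Indeed, any $m>n$ with $\gamma\in C_{m-1}$ works. We put
\[
H_0=\bigcap_{n\in\omega}\Gamma V_n\qquad\text{and}\qquad H=H_0\cap H_0^{-1}.
\]

\begin{claim}
The set $H$ is a subgroup containing $\Gamma$, and the sets $V_n\cap H$ form a neighborhood base at $1$ for a metrizable group topology on $H$. The inclusion $H\to G$ is continuous.
\end{claim}

\begin{proof}
Let $h,h'\in H_0$ and $n\in\omega$. Write $h'=\gamma'v'$ with $\gamma'\in\Gamma$ and $v'\in V_{n+1}$. By \eqref{conj} there is $m$ with $\gamma'^{-1}V_m\gamma'\subseteq V_{n+1}$. Now write $h=\gamma v$ with $\gamma\in\Gamma$ and $v\in V_m$. Then
\[
hh'=\gamma\gamma'\cdot(\gamma'^{-1}v\gamma')\cdot v'\in\Gamma V_{n+1}V_{n+1}\subseteq\Gamma V_n.
\]
So $H_0$ is closed under products, and $H$ is a subgroup. Clearly $\Gamma\subseteq H$.

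Next, let $h\in H$ and $n\in\omega$. Write $h=\gamma v$ with $\gamma\in\Gamma$ and $v\in V_{n+2}$, and find $m$ with $\gamma^{-1}V_m\gamma\subseteq V_{n+2}$. Then
\[
h^{-1}V_mh\subseteq v^{-1}V_{n+2}v\subseteq V_{n+2}V_{n+2}V_{n+2}\subseteq V_n.
\]
Together with the symmetry of $V_n$ and the inclusions $V_{n+1}V_{n+1}\subseteq V_n$, this shows that the sets $V_n\cap H$ form a neighborhood base at $1$ for a group topology. By (i), the inclusion into $G$ is continuous. Hence the topology is Hausdorff, and it is metrizable by the Birkhoff--Kakutani theorem \cite[Theorem~9.1]{Kechris}.
\end{proof}

\begin{claim}
Every $C_k$ is compact in $H$, and $H$ is Polish.
\end{claim}

\begin{proof}
Suppose that $c_j\to c$ in $G$, where $c_j,c\in C_k$. The elements $c^{-1}c_j$ belong to $C_{k+1}$ and tend to $1$ in $G$. So for every $n>k$, almost all of them lie in $C_n\cap U_n\subseteq V_n$. Thus $c_j\to c$ in $H$, and it follows that $C_k$ is compact in $H$. The subgroup $\Gamma$ is dense in $H$, since $H\subseteq\Gamma(V_n\cap H)$ for each $n$. As $\Gamma$ is $\sigma$-compact in $H$, the group $H$ is separable.

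Let $d$ be a compatible left invariant metric on $H$. We check that the compatible metric $d(x,y)+d(x^{-1},y^{-1})$ is complete. If $(h_j)$ is a Cauchy sequence, then for each $n$ there is $j_n$ such that
\[
h_i^{-1}h_j\in V_n\quad\text{and}\quad h_ih_j^{-1}\in V_n\qquad\text{for all }i,j\ge j_n.
\]
A tail of the sequence lies in the compact set $h_{j_0}V_0$, so the sequence has a cluster point $h$ in $G$. The sets $V_n$ are closed in $G$, and therefore
\[
h_i^{-1}h\in V_n\quad\text{and}\quad h_ih^{-1}\in V_n\qquad\text{for all }i\ge j_n.
\]
For $i\ge j_{n+1}$ we get $h\in h_iV_{n+1}\subseteq\Gamma V_n$ and $h^{-1}\in h_i^{-1}V_{n+1}\subseteq\Gamma V_n$. Hence $h\in H$, and $h_i\to h$ in $H$.
\end{proof}

Finally, the neighborhood $V_0\cap H$ is relatively compact in $G$, so $H$ is compactly embedded.
\end{proof}

\section{Haar meager sets and group actions}

The proof of \cite[Theorem~3]{DRVV} combines witness functions $f_0,f_1,\dots$ into the product $f_0(k_0)f_1(k_1)\cdots$. Each factor is then translated from both sides by the remaining ones, which is harmless for the two-sided definition. With left translates alone, even a product of two factors is useful only for the last one. What we need is a notion of largeness which does not change under multiplication by any of the given witnesses. For measures this is a form of amenability. For category it is supplied by Theorem~\ref{T:envelope}.

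By a \emph{Borel $G$-space} we mean a standard Borel space $X$ with a Borel right action $(x,g)\mapsto xg$ of $G$.

\begin{definition}\label{D:action}
Let $X$ be a Borel $G$-space and let $B\subseteq X$ be Borel.
\begin{enumerate}[(i)]
\item A continuous mapping $f$ from a nonempty compact metric space $K$ to $G$ is a \emph{witness} for $B$ if $\{k\in K\colon xf(k)\in B\}$ is meager in $K$ for every $x\in X$.
\item If $H$ is a Polishable subgroup of $G$, then $B$ is \emph{$H$-meager} if $\{h\in H\colon xh\in B\}$ is meager in $H$ for every $x\in X$.
\end{enumerate}
A subset of $X$ is \emph{Haar meager for the action} if it is contained in a Borel set which has a witness.
\end{definition}

For $X=G$ with the action by right multiplication we get the left Haar meager sets, whose collection we denote by $\LHM$. The collection $\HM$ of two-sided Haar meager sets fits into this scheme as well. Let $G$ act on $G\times G$ by $(x,y)g=(xg,y)$, and for a Borel set $B\subseteq G$ put
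\[
\widetilde B=\{(x,y)\in G\times G\colon xy\in B\}.
\]
Then $f$ is a witness for $\widetilde B$ if and only if $f^{-1}(gBh)$ is meager for all $g,h\in G$.

The first lemma uses the Kuratowski--Ulam theorem \cite[Theorem~8.41]{Kechris} in the same way as Darji's proof that Haar meager sets are meager.

\begin{lemma}\label{L:down}
Let $f\colon K\to G$ be a witness for a Borel set $B\subseteq X$. If a Polishable subgroup $H$ absorbs $f(K)$, then $B$ is $H$-meager.
\end{lemma}

\begin{proof}
The mapping $f$ is continuous as a mapping into $H$. Fix $x\in X$ and consider the Borel set
\[
E=\{(h,k)\in H\times K\colon xhf(k)\in B\}.
\]
For each $h\in H$, the section of $E$ at $h$ is meager in $K$, by the definition of a witness applied to the point $xh$. By the Kuratowski--Ulam theorem there is $k\in K$ such that $\{h\in H\colon xhf(k)\in B\}$ is meager in $H$. The right translate of this set by $f(k)\in H$ is $\{h\in H\colon xh\in B\}$.
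\end{proof}

\begin{lemma}\label{L:up}
Let $H$ be a compactly embedded subgroup of $G$. Then every $H$-meager Borel set $B\subseteq X$ has a witness.
\end{lemma}

\begin{proof}
Let $V$ be a nonempty open subset of $H$ whose closure $L$ in $G$ is compact. Fix a homeomorphic embedding $e$ of the Polish space $V$ into $[0,1]^\omega$. Then $j(v)=(e(v),v)$ defines a homeomorphic embedding of $V$ into the compact space $[0,1]^\omega\times L$. Let $K$ be the closure of $j(V)$, and let $f\colon K\to G$ be the second projection. The set $j(V)$ is dense in $K$ and completely metrizable, so it is comeager in $K$. For every $x\in X$, the set
\[
\{k\in j(V)\colon xf(k)\in B\}=j(\{v\in V\colon xv\in B\})
\]
is meager in $j(V)$. Hence $\{k\in K\colon xf(k)\in B\}$ is meager in $K$.
\end{proof}

\begin{theorem}\label{T:action}
Let $G$ be a Polish group and let $X$ be a Borel $G$-space.
\begin{enumerate}[(i)]
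\item A Borel subset of $X$ is Haar meager for the action if and only if it is $H$-meager for some compactly embedded subgroup $H$ of $G$.
\item The sets which are Haar meager for the action form a $G$-invariant $\sigma$-ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B_n\subseteq X$, $n\in\omega$, be Borel sets with witnesses $f_n\colon K_n\to G$. By Theorem~\ref{T:envelope} there is a compactly embedded subgroup $H$ which absorbs every $f_n(K_n)$. By Lemma~\ref{L:down} each $B_n$ is $H$-meager, and so is $\bigcup_nB_n$. By Lemma~\ref{L:up} this union has a witness. This proves (i) and the $\sigma$-ideal property. If $f$ is a witness for $B$ and $g\in G$, then $k\mapsto f(k)g$ is a witness for $Bg$.
\end{proof}

Applied to the sets $\widetilde B$, part (ii) gives back \cite[Theorem~3]{DRVV}. Applied to $X=G$, it gives our main result.

\begin{theorem}\label{T:left}
Let $G$ be a Polish group.
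\begin{enumerate}[(i)]
\item The left Haar meager sets form a $\sigma$-ideal, which is invariant under left and right translations.
\item Every Haar meager set is left Haar meager, and every left Haar meager set is meager. If $G$ is locally compact, the three notions coincide.
\item A Borel set $B\subseteq G$ is left Haar meager if and only if there is a compactly embedded subgroup $H$ such that $gB\cap H$ is meager in $H$ for every $g\in G$.
\item A Borel set $B\subseteq G$ is Haar meager if and only if there is a compactly embedded subgroup $H$ such that $gBh\cap H$ is meager in $H$ for all $g,h\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (iii) follow from Theorem~\ref{T:action} with $X=G$; invariance under left translations is clear from the definition. Part (iv) is Theorem~\ref{T:action}(i) for the set $\widetilde B$. In (ii), the first inclusion is trivial and the second one is Lemma~\ref{L:down} with $H=G$. If $G$ is locally compact, then we can take $H=G$ in (iv), and so meager sets are Haar meager.
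\end{proof}

In Banach spaces the subgroup can be chosen to be linear.

\begin{example}\label{E:Banach}
A Borel subset $B$ of a separable Banach space $Y$ is Haar meager if and only if there is a compact linear operator $T\colon\ell^1\to Y$ such that $T^{-1}(B+y)$ is meager in $\ell^1$ for every $y\in Y$.
\end{example}

\begin{proof}
If $T$ is a compact operator, then $H=T(\ell^1)$ with the quotient norm is compactly embedded in $Y$. The mapping $T\colon\ell^1\to H$ is open, so a Borel subset of $H$ is meager if and only if its preimage is meager. By Lemmas~\ref{L:down} and~\ref{L:up}, it remains to show that every compact set $C\subseteq Y$ is absorbed by such a subgroup. By Grothendieck's lemma \cite[Proposition~1.e.2]{LT}, there is a sequence $y_n\to0$ such that $C\subseteq\{\sum a_ny_n\colon\sum|a_n|\le1\}$. Choose positive numbers $\lambda_n\to\infty$ with $\lambda_ny_n\to0$, and let $T$ send the $n$-th unit vector to $\lambda_ny_n$. Then $T$ is compact, and $C$ lies in the image of the compact set $\{(a_n/\lambda_n)_n\colon\sum|a_n|\le1\}\subseteq\ell^1$.
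\end{proof}

\section{Theorems of Piccard and Fubini type}

By Theorem~\ref{T:action}, a Borel set which is not Haar meager for the action is non-meager along some orbit of every compactly embedded subgroup. This lets us transfer classical facts about Baire category. The next theorem extends results proved for abelian groups by Jab{\l}o\'nska \cite{Jablonska} and by Banakh and Jab{\l}o\'nska \cite{BanakhJablonska}.

\begin{theorem}\label{T:Piccard}
Let $X$ be a Borel $G$-space and let $B\subseteq X$ be a Borel set which is not Haar meager for the action. Then there is a neighborhood $U$ of $1$ in $G$ such that for every countable relatively compact set $D\subseteq U$ there is $x\in B$ with $xD\subseteq B$.
\end{theorem}

\begin{proof}
Let $(U_n)$ be a decreasing neighborhood base at $1$. Suppose that for each $n$ there is a countable set $D_n\subseteq U_n$, relatively compact in $G$, for which no such $x$ exists. The set $S=\{1\}\cup\bigcup_n\overline{D_n}$ is compact. Let $H$ be a compactly embedded subgroup absorbing $S$. By Lemma~\ref{L:up} there is $y\in X$ such that the Borel set $E=\{h\in H\colon yh\in B\}$ is non-meager in $H$. So $E$ is comeager in a nonempty open set $O\subseteq H$.

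Find a nonempty open set $O'\subseteq O$ and a neighborhood $W$ of $1$ in $H$ with $O'W\subseteq O$. The topologies of $H$ and $G$ agree on $S$, so $D_n\subseteq W$ for some $n$. Then the set $E\cap\bigcap_{d\in D_n}Ed^{-1}$ is comeager in $O'$. If $h$ is any of its elements, then $x=yh$ satisfies $x\in B$ and $xD_n\subseteq B$. This contradicts the choice of $D_n$.
\end{proof}

\begin{corollary}\label{C:Piccard}
Let $A$ be a Borel subset of a Polish group. Then $A^{-1}A$ is a neighborhood of $1$ in each of the following cases:
\begin{enumerate}[(i)]
\item $A$ is not left Haar meager;
\item $A$ is invariant under conjugation and is not Haar meager.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{T:Piccard} to $X=G$ and to one-point sets $D$. If $A$ is invariant under conjugation, then $gAh=ghA$ for all $g,h$, so (ii) is a special case of (i).
\end{proof}

In particular, every Borel subgroup which is not open is left Haar meager. So is every compact subset of a non-locally compact Polish group, which is the one-sided counterpart of what was asked in \cite[Question~6]{DRVV}.

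An example in \cite[Section~4]{DRVV} shows that there is no Fubini type theorem for Haar meager sets in general. For Haar null sets in abelian groups there is one if the inner factor is locally compact \cite{Christensen}. The category version holds along every compactly embedded subgroup of every Polish group.

\begin{theorem}\label{T:Fubini}
Let $X$ be a Borel $G$-space and let $N$ be a compactly embedded subgroup of $G$. A Borel set $B\subseteq X$ is Haar meager for the action if and only if the same is true of the set
\[
B_N=\bigl\{x\in X\colon\{g\in N\colon xg\in B\}\text{ is non-meager in }N\bigr\}.
\]
\end{theorem}

\begin{proof}
The set $B_N$ is Borel by \cite[Theorem~16.1]{Kechris}. Suppose that one of the sets $B$, $B_N$ has a witness $f\colon K\to G$. The group $N$ is covered by countably many open subsets which are relatively compact in $G$. Let $H$ be a compactly embedded subgroup which absorbs their closures as well as $f(K)$. Then $N\subseteq H$, and the inclusion is continuous.

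Fix $x\in X$ and put $E=\{(h,g)\in H\times N\colon xhg\in B\}$. The section of $E$ at $g\in N$ is a right translate of $\{h\in H\colon xh\in B\}$. The section of $E$ at $h\in H$ is non-meager in $N$ if and only if $xh\in B_N$. By the Kuratowski--Ulam theorem, $\{h\in H\colon xh\in B\}$ is meager if and only if $E$ is meager, and this happens if and only if $\{h\in H\colon xh\in B_N\}$ is meager. So $B$ is $H$-meager if and only if $B_N$ is, and Lemmas~\ref{L:down} and~\ref{L:up} finish the proof.
\end{proof}

For instance, let $G_1$ and $G_2$ be Polish groups with $G_2$ locally compact. Taking $N=\{1\}\times G_2$, we see that a Borel set $B\subseteq G_1\times G_2$ is left Haar meager if and only if the set of all $x\in G_1$ at which the section of $B$ is non-meager is left Haar meager in $G_1$.

\section{One-sided and two-sided translates}

We now ask when the two definitions give the same sets. The following sufficient condition covers both abelian and locally compact groups.

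\begin{proposition}\label{P:sufficient}
Let $G$ be a Polish group. Suppose that there is a neighborhood $U$ of $1$ such that $\{usu^{-1}\colon u\in U,\ s\in S\}$ is relatively compact for every compact set $S\subseteq U$. Then $\LHM=\HM$.
\end{proposition}

\begin{proof}
We may assume that $U$ is open and symmetric. Let $B$ be a Borel left Haar meager set with a witness $f\colon K\to G$. A left translate of $f$ is again a witness, and so is the restriction of $f$ to the closure of a nonempty open set. We may therefore assume that $f(K)\subseteq U$. Then the closure $L$ of $\{u^{-1}f(k)u\colon u\in U,\ k\in K\}$ is compact. Fix a countable dense set $D\subseteq G$, so that $G=UD$, and let $H$ be a compactly embedded subgroup absorbing all the sets $d^{-1}Ld$, $d\in D$.

Let $h\in G$, and write $h=ud$ with $u\in U$ and $d\in D$. The mapping $k\mapsto h^{-1}f(k)h$ is a witness for the left Haar meagerness of $Bh$, and its range lies in $d^{-1}Ld$. By Lemma~\ref{L:down}, the set $gBh\cap H$ is meager in $H$ for every $g\in G$. So $B$ is Haar meager by Theorem~\ref{T:left}(iv).
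\end{proof}

For groups with a compatible two-sided invariant metric this condition is also necessary. Recall that such a metric on a Polish group is automatically complete.

\begin{theorem}\label{T:TSI}
Let $G$ be a Polish group with a compatible two-sided invariant metric. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\LHM=\HM$;
\item $A^{-1}A$ is a neighborhood of $1$ for every Borel set $A\notin\HM$;
\item there is a neighborhood $U$ of $1$ such that $\{usu^{-1}\colon u\in U\}$ is relatively compact for every $s\in U$.
\end{enumerate}
\end{theorem}

For the proof we need to move all compact sets apart. The method is Solecki's \cite{Solecki1996}, and versions of the next lemma for abelian groups can be found in \cite{ElekesVidnyanszky} and \cite{ENPV}. The way we use it is also modelled on \cite{ENPV}.

\begin{lemma}\label{L:apart}
Let $G$ be a non-locally compact Polish group with a compatible two-sided invariant metric $\rho$, and let $S\subseteq G$ be a compact symmetric set containing $1$. Then there is a closed set $F\subseteq G$ such that every nonempty compact set has a left translate $M\subseteq F$ with $MS\cap F\subseteq M$.
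\end{lemma}

\begin{proof}
No ball in $G$ is totally bounded. So we can choose $\eps_n>0$ with $\eps_{n+1}\le\eps_n/2$ such that for every $n$ and every compact set $L$ there is $u\in G$ with
\begin{equation}\label{far}
\rho(u,1)<\eps_n\qquad\text{and}\qquad\rho(u,L)\ge20\eps_{n+1}.
\end{equation}
Fix a countable dense subset of $G$. Let $\Sigma_n$ be the countable set of all sequences $\sigma=(D_0,\dots,D_n)$ of its nonempty finite subsets such that $\hat\rho(D_{i-1},D_i)\le2\eps_i$ for $1\le i\le n$. We write $\sigma^-$ for $\sigma$ without its last term, and we put $t_\emptyset=1$.

By recursion on $n$ we find $t_\sigma\in G$ for $\sigma=(D_0,\dots,D_n)\in\Sigma_n$ such that $\rho(t_\sigma,t_{\sigma^-})<\eps_n$ and the sets $F_\sigma=t_\sigma D_n$ satisfy
\[
\rho(F_\sigma S,F_\tau)\ge20\eps_{n+1}\qquad\text{for all distinct }\sigma,\tau\in\Sigma_n.
\]
This condition is symmetric in $\sigma$ and $\tau$. To achieve it, enumerate $\Sigma_n$ and put $t_\sigma=ut_{\sigma^-}$, where $u$ satisfies \eqref{far} for the union $L$ of the sets $F_\tau(t_{\sigma^-}D_nS)^{-1}$ over the finitely many $\tau$ which precede $\sigma$.

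Let $\Sigma$ be the set of all infinite sequences $\alpha=(D_0,D_1,\dots)$ such that $\alpha_n=(D_0,\dots,D_n)$ belongs to $\Sigma_n$ for each $n$. For $\alpha\in\Sigma$ we have $\hat\rho(F_{\alpha_n},F_{\alpha_{n+1}})\le3\eps_{n+1}$. So the sets $F_{\alpha_n}$ converge to a compact set $F_\alpha$, and $\hat\rho(F_\alpha,F_{\alpha_n})\le6\eps_{n+1}$. Consequently,
\begin{equation}\label{gap}
\rho(F_\alpha S,F_\beta)\ge8\eps_{n+1}\qquad\text{whenever }\alpha_n\ne\beta_n.
\end{equation}
Let $F=\bigcup_{\alpha\in\Sigma}F_\alpha$. By \eqref{gap} we have $F_\alpha S\cap F\subseteq F_\alpha$ for every $\alpha$.

To see that $F$ is closed, let $x_j\in F_{\alpha^j}$ converge to $x$. By \eqref{gap}, for each $n$ the sequence $(\alpha^j_n)_j$ is eventually constant. The eventual values determine some $\alpha\in\Sigma$. We get $\rho(x,F_\alpha)\le12\eps_{n+1}$ for each $n$, and so $x\in F_\alpha$.

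Finally, given a nonempty compact set $C$, choose the sets $D_n$ so that $\hat\rho(D_n,C)\le\eps_{n+1}$. Then $\alpha=(D_0,D_1,\dots)$ belongs to $\Sigma$ and $F_\alpha=tC$, where $t=\lim_nt_{\alpha_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:TSI}]
Let $\rho$ be the invariant metric. The implication (i)$\Rightarrow$(ii) follows from Corollary~\ref{C:Piccard}.

Assume (iii), and let $S\subseteq U$ be compact. Given $\eps>0$, choose a finite $\eps$-net $S'$ in $S$. Conjugations are isometries, so every point of $\{usu^{-1}\colon u\in U,\ s\in S\}$ is within $\eps$ of the relatively compact set $\{usu^{-1}\colon u\in U,\ s\in S'\}$. Hence the former set is totally bounded, and Proposition~\ref{P:sufficient} gives (i).

It remains to show that if (iii) fails, then so does (ii). In this case $G$ is not locally compact. We choose numbers $r_n>0$ and elements $s_n$ recursively, starting with $r_0=1$. Given $r_n$, we pick $s_n$ with $\rho(s_n,1)<r_n$ such that the set
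\[
Y_n=\{us_nu^{-1}\colon\rho(u,1)<r_n\}
\]
is not totally bounded. Then we pick $r_{n+1}\le r_n/2$ so small that for every compact set $L$ there is $y\in Y_n$ with $\rho(y,L)>4r_{n+1}$.

\begin{claim}\label{C:right}
Every nonempty compact set $C$ has a right translate $C'$ such that $s_n\notin C'^{-1}C'$ for all $n$.
\end{claim}

\begin{proof}
Put $L=C^{-1}C$ and $g_{-1}=1$. Given $g_{n-1}$, find $u$ with $\rho(u,1)<r_n$ and $\rho(us_nu^{-1},g_{n-1}^{-1}Lg_{n-1})>4r_{n+1}$, and put $g_n=g_{n-1}u$. Then $\rho(g_ns_ng_n^{-1},L)>4r_{n+1}$. The sequence $(g_n)$ converges to some $g$, and $\rho(g,g_n)\le2r_{n+1}$. So $\rho(gs_ng^{-1},g_ns_ng_n^{-1})\le4r_{n+1}$, and hence $gs_ng^{-1}\notin L$ for every $n$. Thus $C'=Cg$ works.
\end{proof}

Let $F$ be given by Lemma~\ref{L:apart} for $S=\{1\}\cup\{s_n,s_n^{-1}\colon n\in\omega\}$, and consider the $G_\delta$ set
\[
A=\{x\in F\colon xs_n\notin F\text{ for every }n\in\omega\}.
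\]
No $s_n$ belongs to $A^{-1}A$, so $A^{-1}A$ is not a neighborhood of $1$.

Let $C$ be a nonempty compact set, let $C'$ be as in Claim~\ref{C:right}, and let $M\subseteq F$ be a left translate of $C'$ with $MS\cap F\subseteq M$. If $x\in M$ and $xs_n\in F$, then $xs_n\in M$, and so $s_n\in M^{-1}M=C'^{-1}C'$, which is impossible. Hence $M\subseteq A$. We have shown that $A$ contains a two-sided translate of every compact set, in particular of the range of any possible witness function. Therefore $A$ is not Haar meager.
\end{proof}

\begin{corollary}
Let $G$ be the product of countable discrete groups $G_n$, $n\in\omega$. Then $\LHM=\HM$ if and only if all but finitely many of the groups $G_n$ have only finite conjugacy classes.
\end{corollary}

\begin{proof}
The group $G$ has an invariant metric, and the subgroups $\prod_{n\ge m}G_n$ form a neighborhood base at $1$. All conjugacy classes of such a subgroup are relatively compact if and only if all conjugacy classes of its factors are finite.
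\end{proof}

This is the same condition as the one Solecki found for Haar null sets \cite{Solecki2005}. So in these products, measure and category agree on when the side of the translation matters, although they disagree on when the one-sided notion is an ideal. Our proof of Lemma~\ref{L:apart} needs the invariant metric, and we have not settled the general case.

\begin{question}
Does the converse of Proposition~\ref{P:sufficient} hold in every Polish group?
\end{question}

\section{Group of permutations}

Let $S_\infty$ be the group of all permutations of $\omega$, with $pq=p\circ q$. It has no compatible invariant metric, but the two definitions can be separated in it directly. For measure, an example with the same purpose was given by Shi and Thomson \cite{ShiThomson} in the group of increasing homeomorphisms of $[0,1]$.

\begin{example}
The closed set $A=\{p\in S_\infty\colon p(2n)<p(2n+1)\text{ for every }n\in\omega\}$ is left Haar meager. It is not Haar meager, and $A^{-1}$ is not left Haar meager.
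\end{example}

\begin{proof}
The transpositions of $2n$ and $2n+1$ tend to the identity, and none of them belongs to $A^{-1}A$. By Corollary~\ref{C:Piccard}, the set $A$ is left Haar meager.

Let $C\subseteq S_\infty$ be nonempty and compact. For every $a\in\omega$ the sets $\{p(a)\colon p\in C\}$ and $\{p^{-1}(a)\colon p\in C\}$ are finite. So for every $a$, almost all $b$ satisfy $p(a)<p(b)$ for all $p\in C$. We define $h\in S_\infty$ recursively. Let $h(2n)$ be the least number not used so far, and let $h(2n+1)$ be an unused number $b$ with $p(h(2n))<p(b)$ for all $p\in C$. Then $Ch\subseteq A$. Thus $A$ contains a right translate of every compact set and $A^{-1}$ contains a left translate of every compact set, which proves the remaining assertions.
\end{proof}

The last example shows that free subgroups do produce paradoxical decompositions for category, and that Theorem~\ref{T:left} depends on the Borel hull in the definition. It uses the standard argument from the Banach--Tarski paradox. In abelian groups, a decomposition into two `naively' Haar meager sets was obtained in \cite[Section~3]{DRVV} under the Continuum Hypothesis.

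\begin{example}
There are Cantor sets $P_1,P_2\subseteq S_\infty$ and a partition $S_\infty=A_1\cup A_2$ such that $gA_i\cap P_i$ has at most one point for every $g\in S_\infty$ and $i=1,2$.
\end{example}

\begin{proof}
For $n\ge1$ let $F_n$ be the free group with basis $\{0,1\}^n$. The group $\prod_nF_n$ embeds continuously in $S_\infty$ through its action on the disjoint union of the groups $F_n$. Sending $\alpha\in2^\omega$ to the sequence of its initial segments, we obtain a Cantor set in $S_\infty$ which is a basis of a free subgroup $F$. Split it into two disjoint Cantor sets $P_1$ and $P_2$.

Choose one representative from each left coset of $F$. Every permutation can be written uniquely as $tw$, where $t$ is a representative and $w\in F$ is a reduced word. Let $A_2$ consist of the permutations for which $w$ ends with a letter from $P_1\cup P_1^{-1}$, and let $A_1$ be the complement of $A_2$. Suppose that $g^{-1}=tw$ and $p\in gA_i\cap P_i$. Then $twp\in A_i$, so the reduced form of $wp$ does not end with $p$. Hence the last letter of $w$ is $p^{-1}$, and this determines $p$.
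\end{proof}

\begin{thebibliography}{99}

\bibitem{BGJS}
T.~Banakh, S.~G{\l}\c{a}b, E.~Jab{\l}o\'nska and J.~Swaczyna, \emph{Haar-$\mathcal I$ sets: looking at small sets in Polish groups through compact glasses}, Dissertationes Math. \textbf{564} (2021).

\bibitem{BanakhJablonska}
T.~Banakh and E.~Jab{\l}o\'nska, \emph{Null-finite sets in topological groups and their applications}, Israel J. Math. \textbf{230} (2019), 361--386.

\bibitem{BKR}
T.~Banakh, L.~Karchevska and A.~Ravsky, \emph{The closed Steinhaus properties of $\sigma$-ideals on topological groups}, arXiv:1509.09073.

\bibitem{Christensen}
J.~P.~R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. \textbf{13} (1972), 255--260.

\bibitem{CohenKallman}
M.~P. Cohen and R.~R. Kallman, \emph{Openly Haar null sets and conjugacy in Polish groups}, Israel J. Math. \textbf{215} (2016), 1--30.

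\bibitem{Darji}
U.~B. Darji, \emph{On Haar meager sets}, Topology Appl. \textbf{160} (2013), 2396--2400.

\bibitem{DFJP}
W.~J. Davis, T.~Figiel, W.~B. Johnson and A.~Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{DingGao}
L.~Ding and S.~Gao, \emph{New metrics on free groups}, Topology Appl. \textbf{154} (2007), 410--420.

\bibitem{DRVV}
M.~Dole\v{z}al, M.~Rmoutil, B.~Vejnar and V.~Vlas\'ak, \emph{Haar meager sets revisited}, J. Math. Anal. Appl. \textbf{440} (2016), 922--939; arXiv:1510.01613.

\bibitem{ElekesNagy}
M.~Elekes and D.~Nagy, \emph{Haar null and Haar meager sets: a survey and new results}, Bull. Lond. Math. Soc. \textbf{52} (2020), 561--619.

\bibitem{ENPV}
M.~Elekes, D.~Nagy, M.~Po\'or and Z.~Vidny\'anszky, \emph{A Haar meager set that is not strongly Haar meager}, Israel J. Math. \textbf{235} (2020), 91--109.

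\bibitem{ElekesVidnyanszky}
M.~Elekes and Z.~Vidny\'anszky, \emph{Haar null sets without $G_\delta$ hulls}, Israel J. Math. \textbf{209} (2015), 199--214.

\bibitem{Jablonska}
E.~Jab{\l}o\'nska, \emph{Some analogies between Haar meager sets and Haar null sets in abelian Polish groups}, J. Math. Anal. Appl. \textbf{421} (2015), 1479--1486.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{Mycielski}
J.~Mycielski, \emph{Some unsolved problems on the prevalence of ergodicity, instability, and algebraic independence}, Ulam Quart. \textbf{1} (1992), no.~3, 30--37.

\bibitem{ShiThomson}
H.~Shi and B.~S. Thomson, \emph{Haar null sets in the space of automorphisms on $[0,1]$}, Real Anal. Exchange \textbf{24} (1998/99), 337--350.

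\bibitem{Solecki1996}
S.~Solecki, \emph{On Haar null sets}, Fund. Math. \textbf{149} (1996), 205--210.

\bibitem{Solecki1999}
S.~Solecki, \emph{Polish group topologies}, in: Sets and proofs, London Math. Soc. Lecture Note Ser. 258, Cambridge Univ. Press, 1999, 339--364.

\bibitem{Solecki2005}
S.~Solecki, \emph{Size of subsets of groups and Haar null sets}, Geom. Funct. Anal. \textbf{15} (2005), 246--273.

\bibitem{Solecki2006}
S.~Solecki, \emph{Amenability, free subgroups, and Haar null sets in non-locally compact groups}, Proc. London Math. Soc. \textbf{93} (2006), 693--722.

\end{thebibliography}

\end{document}
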